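\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mean}{\mathfrak{M}}
\newcommand{\dqa}{\dim_{\mathrm{qA}}}

\begin{document}
\title{Self-similar solutions and the fractal local smoothing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We use self-similar exponential sums to disprove the fractal local smoothing conjecture of Beltran, Roos and Seeger for the wave equation, in every dimension $d\geq2$ and for every $2<p<2d/(d-1)$. For the Schr\"odinger equation on the line we prove that such examples give the sharp exponent.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the size, at a fractal set of times, of the solutions
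\begin{equation}\label{U}
U(t)f(x)=\int e\big(x\cdot\xi+t\Phi(\xi)\big)\hat f(\xi)\,d\xi,\qquad e(z)=e^{2\pi iz},
\end{equation}
of two initial value problems. For the half-wave equation $\Phi(\xi)=|\xi|$ on $\R^{d}$, where $d=n+1\geq2$. For the free Schr\"odinger equation, with a suitable normalisation of time, $\Phi(\xi)=|\xi|^2$ on $\R^n$.

Beltran, Roos and Seeger \cite{BRS} conjectured a formula for the sharp $L^p$ bounds for waves at times in an arbitrary set $E\subset[1,2]$. For $p=2$ their conjecture follows from Plancherel's theorem, and for $p\geq 2d/(d-1)$ it amounts to Sogge's local smoothing conjecture. We show that it is false for every $p$ in between.

In Section 2 we construct the solutions and the sets of times, starting from the self-similar Schr\"odinger solutions of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}. In Section 3 we disprove the conjecture (Theorem \ref{wave}), and then find the optimal exponent in the corresponding problem for the one-dimensional Schr\"odinger equation (Theorem \ref{schr}).

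\subsubsection*{Notation}
We write $X\lesssim Y$ if $X\leq CY$, with $C$ depending only on the dimension and on fixed exponents, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The mean value in $x$ of an almost periodic function $g$ is $\Mean g$. The least number of intervals of length $r$ needed to cover $E$ is $N(E,r)$. The quasi-Assouad dimension $\dqa E$ is the least $\beta$ such that, for every $\varepsilon>0$,
\[
N(E\cap I,r)\leq C_\varepsilon r^{-\varepsilon}(|I|/r)^\beta
\]
for all intervals $I$ and $0<r\leq|I|\leq1$. Throughout we put
\[
a=n\Big(\frac p2-1\Big),
\]
so that $2<p<2d/(d-1)$ means $0<a<1$.

\section{Self-similar solutions}\label{sec2}
The solutions in \cite[\S2]{BBCRV} have frequencies with $k$ small digits in a large base. At each time whose digits are also small, much of their mass lies on a sparse set. In \cite{BBCRV} the number $k$ is fixed. Here it tends to infinity, which makes the arithmetic structure of the times invisible to the quasi-Assouad dimension. We also cut the solutions into pieces that can be moved to the cone, and we show that at a typical time they are spread out.

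Fix $0<\beta<1$. For an integer $i$ let
\[
k=k_i=i!,\qquad b=b_i=2^{i^2},\qquad Q=\lfloor b^\beta\rfloor,\qquad L=\lfloor k^{-2}b^{(1-\beta)/2}\rfloor .
\]
Choose $i_0\geq10$ so that $Q,L\geq2$ for $i\geq i_0$. Put $R_{i_0-1}=2$ and $R=R_i=R_{i-1}b^k$. As $i\to\infty$,
\begin{equation}\label{scales}
\log k=o(\log b),\qquad \log b=o(\log R_{i-1}),\qquad \log R_{i-1}=o(k\log b).
\end{equation}
In particular $Q^k=R^{\beta+o(1)}$ and $L^k=R^{(1-\beta)/2+o(1)}$, while $b$ and $k^k$ are $R^{o(1)}$. Our sets of times are
\[
T_i=\Big\{\sum_{s=0}^{k-1}q_sb^s:\ q_s\in\{0,\dots,Q-1\}\Big\},\qquad
\mathcal C=\Big\{\sum_{i\geq i_0}\frac{t_i}{R_i}:\ t_i\in T_i\Big\}.
\]
Thus $\mathcal C$ is a compact subset of $[0,1/2]$, and $T_i\subset R_i\mathcal C$.

\begin{lemma}\label{dim}
The Hausdorff, Minkowski and quasi-Assouad dimensions of $\mathcal C$ all equal $\beta$.
\end{lemma}
\begin{proof}
Choosing one digit at a time exhibits $\mathcal C$ as a Cantor set. At each step an interval is divided into $b$ equal parts, and the first $Q$ are kept. Let $\rho_j$ be the length of the intervals of generation $j$. By \eqref{scales}, $\rho_{j+1}=\rho_j^{1+o(1)}$. For $j'\geq j$, an interval of generation $j$ contains at most $(\rho_j/\rho_{j'})^\beta$ intervals of generation $j'$. Rounding $|I|$ up and $r$ down to such lengths gives $\dqa\mathcal C\leq\beta$. The natural measure gives mass $\rho_j^{\beta+o(1)}$ to each interval of generation $j$, so the Hausdorff dimension is at least $\beta$.
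\end{proof}

For $0\leq m\leq m'\leq k$ define the sets of frequencies
\[
\Xi(m,m')=\Big\{\sum_{m<s\leq m'}\ell_sb^{-s}:\ \ell_s\in\{0,\dots,L-1\}\Big\},
\]
where $\Xi(m,m)=\{0\}$. Consider the Schr\"odinger solution $\sum_{\xi\in\Xi(0,k)}e(x\xi+t\xi^2)$, and group its terms by the first $m$ digits of $\xi$, where $0\leq m<k$. Up to unimodular factors the groups are
\[
G_v(x,t)=\sum_{\eta\in\Xi(m,k)}e\big(x\eta+t(2v\eta+\eta^2)\big),\qquad v\in\Xi(0,m).
\]
Let $S_m=(\sum_v|G_v|^2)^{1/2}$. Then $\Mean S_m(\cdot,t)^2=L^k$ for all $t$.

\begin{lemma}\label{sums}
The following hold as $i\to\infty$, uniformly in $0\leq m<k$ and $2\leq p\leq4$.
\begin{enumerate}
\item[(i)] For all $t\in T_i$,
\[
\Mean S_m(\cdot,t)^p\geq R^{-o(1)}L^{kp/2}L^{(k-m)(p/2-1)}.
\]
\item[(ii)] For almost every $t_0\in[1,3/2]$,
\[
\Mean S_m(\cdot,-Rt_0)^p\leq R^{o(1)}L^{kp/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
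(i) Let $t\in T_i$ and $\xi,\eta\in\Xi(0,k)$. Expanding the product $t\xi\eta$ gives $k^3$ terms, each of which is an integer or at most $QL^2/b\leq k^{-4}$. Hence $t\xi\eta$ is within $1/k$ of an integer.

Let $X$ be the set of $x$ such that $xb^{-s}$ is within $1/(k^2L)$ of an integer for all $m<s\leq k$. This periodic set has density at least $(k^2L)^{-(k-m)}$. Indeed, divide the torus $(\R/\Z)^{k-m}$ into cubes of side $1/(k^2L)$. The preimage of one of them under $x\mapsto(xb^{-s})_s$ has at least this density, and a translate of that preimage lies in $X$.

For $x\in X$ and $t\in T_i$, every phase in every $G_v$ is within $4/k$ of an integer. So $S_m(x,t)^2\gtrsim L^mL^{2(k-m)}$, and (i) follows.

(ii) Expand $S_m^4$. We find that $\Mean S_m(\cdot,t)^4$ is the sum of
\[
e\big(t(\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2)\big)=e\big(2t(\xi_1-\xi_2)(\xi_1-\xi_4)\big)
\]
over some of the quadruples in $\Xi(0,k)^4$ with $\xi_1+\xi_3=\xi_2+\xi_4$. Put $t=-Rt_0$, and integrate in $t_0$ against a Schwartz majorant of $\chi_{[1,3/2]}$ with spectrum in $[-1,1]$. Only quadruples with
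\begin{equation}\label{res}
2|\xi_1-\xi_2||\xi_1-\xi_4|\leq R^{-1}\leq b^{-k}
\end{equation}
contribute. Suppose that $\xi_2$ and $\xi_4$ share exactly $j$ and $j'$ initial digits with $\xi_1$. If $j<k$ then $|\xi_1-\xi_2|\geq b^{-j-1}/2$, and similarly for $j'$. So \eqref{res} forces $j+j'\geq k-2$. For given $j,j'$ there are at most $L^kL^{k-j}L^{k-j'}$ quadruples, whence
\[
\int_1^{3/2}\sum_{m<k}\Mean S_m(\cdot,-Rt_0)^4\,dt_0\lesssim k^3L^{2k+2}.
\]
By the Borel--Cantelli lemma, for almost every $t_0$ the integrand is at most $i^2k^3L^{2k+2}=R^{o(1)}L^{2k}$ for all large $i$. H\"older's inequality completes the proof.
\end{proof}

\section{Local smoothing over fractal sets of times}
Given a nonempty set $E\subset[1,2]$ and $p\geq2$, consider the inequality
\begin{equation}\label{LS}
\sum_{t\in F}\|U(t)f\|_p^p\leq CR^\sigma\|f\|_p^p .
\end{equation}
It is required to hold for all $R\geq1$, all $1$-separated sets $F\subset RE$, and all Schwartz functions $f$ with spectrum in a fixed region. This region is $\{1/4\leq|\xi|\leq1\}$ for the wave equation and $\{|\xi|\leq1\}$ for the Schr\"odinger equation. We denote the infimum of the admissible $\sigma$ by $\sigma_W(E,p)$ and $\sigma_S(E,p)$ respectively. After rescaling, $\sigma_W(E,p)/p$ is the number of derivatives lost by waves of frequency $R$, when their norms are summed in $\ell^p$ over an $R^{-1}$-separated subset of $E$. If $E$ is a single point, both exponents equal $a$, by the classical fixed-time estimates (see \cite{Mi}).

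\subsection{The wave equation}
Sogge's local smoothing conjecture \cite{So} states that $\sigma_W([1,2],p)=\max\{1,a\}$. It was proved for $p\geq2(d+1)/(d-1)$ by Bourgain and Demeter \cite{BD}, and for $d=2$ by Guth, Wang and Zhang \cite{GWZ}. General sets $E$ arise in the study of spherical maximal functions with restricted radii, where dimensions of Assouad type govern the $L^p$-improving estimates \cite{AHRS,RS}. Beltran, Roos and Seeger considered the function
\[
\nu_E^\sharp(a)=\limsup_{\delta\to0}\frac{\log\big(\sup_{\delta\leq|I|\leq1}|I|^{-a}N(E\cap I,\delta)\big)}{\log(1/\delta)}
\]
and conjectured in \cite{BRS} that
\begin{equation}\label{conj}
\sigma_W(E,p)=\nu^\sharp_E(a)\qquad\text{for all $E\subset[1,2]$ and $2\leq p<\infty$}.
\end{equation}
They proved that $\sigma_W(E,p)\geq\nu_E^\sharp(a)$, and that the conjectured estimate holds for radial functions. They also proved sharp $L^2\to L^q$ estimates for general functions, and further off-diagonal cases were obtained in \cite{LRZZ}. We know of no earlier lower bound exceeding $\nu_E^\sharp(a)$.

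Since $\nu_E^\sharp(a)=a$ for $a\geq1$, the new content of \eqref{conj} lies in the range $0<a<1$. If the Minkowski and quasi-Assouad dimensions of $E$ both equal $\beta$, the definitions give $\nu_E^\sharp(a)=\max\{\beta,a\}$.

\begin{theorem}\label{wave}
Let $0<\beta<1$. There is a compact set $E_\beta\subset[1,2]$, of Hausdorff, Minkowski and quasi-Assouad dimension $\beta$, such that for all $d\geq2$ and $2<p<2d/(d-1)$,
\[
\sigma_W(E_\beta,p)\geq
\begin{cases}
\beta+\frac13(1-\beta)a,& d=2,\\[2pt]
\beta+\frac14(1-\beta)a,& d\geq3.
\end{cases}
\]
In particular, taking $\beta=a$, we see that \eqref{conj} fails for every such $d$ and $p$.
\end{theorem}

Together with \cite{GWZ}, this shows that in the plane \eqref{conj} holds for all $E$ exactly when $p=2$ or $p\geq4$.

\begin{proof}
Take $E_\beta=t_0+\mathcal C$, with $t_0$ as in Lemma \ref{sums}(ii). Suppose that \eqref{LS} holds. We use it with $R=R_i$ and $F=Rt_0+T_i$, for large $i$.

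Let $g$ be a trigonometric polynomial whose frequencies lie in the interior of the permitted region. Apply \eqref{LS} to $g\,\psi(\cdot/\rho)$, where $0\neq\hat\psi\in C_c^\infty$. For fixed $t$, the function $U(t)(g\,\psi(\cdot/\rho))$ differs from $(U(t)g)\psi(\cdot/\rho)$ by $o(\|\psi(\cdot/\rho)\|_p)$ in $L^p$ as $\rho\to\infty$. So \eqref{LS} holds for $g$ with mean values in place of integrals. Replacing $g$ by $U(-Rt_0)g$, we get
\begin{equation}\label{mean}
\sum_{t\in T_i}\Mean|U(t)g|^p\leq CR^\sigma\,\Mean|U(-Rt_0)g|^p .
\end{equation}

Let $J=3$ if $d=2$, and $J=2$ if $d\geq3$. Let $m$ be the least integer with $b^{Jm}\geq R$, so that $m/k\to1/J$. For $v\in\Xi(0,m)^n$ we have $|v|=o(1)$, and we put
\[
\zeta_v=\frac{1-4|v|^2}{2}\Big(2v,\sqrt{1-4|v|^2}\Big)\in\R^d .
\]
For $\eta\in\R^n$ near the origin let
\[
\Theta_v(\eta)=|\zeta_v+(\eta,0)|-|\zeta_v|-2v\cdot\eta-|\eta|^2 .
\]
The direction of $\zeta_v$ is chosen so that $\nabla\Theta_v(0)=0$. Its length is chosen so that, when $n=1$,
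\[
\Theta_v''(0)=\frac{1-4v^2}{|\zeta_v|}-2=0 .
\]
Thus $\Theta_v$ vanishes to order $J$ at the origin, and its derivatives are bounded uniformly in $v$.

Now set
\[
g_v(x)=\sum_{\eta\in\Xi(m,k)^n}e\big(x\cdot(\zeta_v+(\eta,0))\big).
\]
Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $[0,1]^n$. Apart from the factor $e(x\cdot\zeta_v+t|\zeta_v|)$, the functions $U(t)g_v$ and $\prod_{j=1}^nG_{v_j}(x_j,t)$ are obtained from one another by the Fourier multipliers $\chi(b^m\eta)e(\pm t\Theta_v(\eta))$. If $|t|\leq2R$, then $|t|b^{-Jm}\leq2$, so the kernels of these multipliers are $O(b^{-mn}(1+b^{-m}|x|)^{-n-1})$, uniformly in $v$. By Minkowski's inequality,
\[
\Mean\Big(\sum_v|U(t)g_v|^2\Big)^{p/2}\sim\big(\Mean S_m(\cdot,t)^p\big)^n,\qquad |t|\leq2R .
\]
Apply \eqref{mean} to $g=\sum_v\pm g_v$ and average over the signs. Since $p<4$, Khintchine's inequality and Lemma \ref{sums} give
\[
Q^kL^{(k-m)a}\leq R^{\sigma+o(1)} .
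\]
Letting $i\to\infty$ we obtain $\sigma\geq\beta+\frac12(1-\frac1J)(1-\beta)a$.
\end{proof}

For $d\geq3$ the quadratic term in $G_v$ is negligible. The example is then geometric, and is related to the lattice examples for exceptional projections of Kaufman and Mattila \cite{KM}. The stronger bound for $d=2$ uses the repeated refocusing of each $G_v$.

We do not determine the largest value of $\sigma_W(E,p)$ among sets with $\dqa E\leq\beta$. For $d=2$, interpolation between $p=2$ and $p=4$ bounds it by $\beta+(1-\beta)a$. Also, $E_\beta$ is not Ahlfors regular, and we do not know whether \eqref{conj} holds for Ahlfors regular sets.

\subsection{The Schr\"odinger equation}
The problem of finding $\sigma_S([1,2],p)$ was studied by Rogers \cite{Ro}, who related it to Fourier restriction for the paraboloid. When $n=1$ the answer is $\max\{1,a\}$. For Strichartz and local smoothing estimates over fractal times see \cite{LLR}. Define
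\[
\gamma(\alpha)=\max\Big\{\alpha,\ \beta+\frac{(1-\beta)\alpha}2\Big\}.
\]

\begin{theorem}\label{schr}
Let $0<\beta<1$ and $0<a<1$. For every $n\geq1$ we have $\sigma_S(E_\beta,p)\geq\gamma(a)$. If $n=1$, then $\sigma_S(E,p)\leq\gamma(a)$ for every $E\subset[1,2]$ with $\dqa E\leq\beta$.
\end{theorem}

So on the line, for $p>2$, summation over an arbitrary set of dimension $\beta$ costs no more than a single time if and only if $p\geq2+4\beta/(1+\beta)$. The analogue of \eqref{conj} would have predicted the threshold $2+2\beta$.

\begin{proof}[Proof of the lower bound]
A single time gives $\sigma_S\geq a$. The derivation of \eqref{mean} applies also to the Schr\"odinger equation. Take $g(x)=\sum_{\xi\in\Xi(0,k)^n}e(x\cdot\xi)$, so that $|U(t)g(x)|=\prod_jS_0(x_j,t)$. Lemma \ref{sums} gives $Q^kL^{ka}\leq R^{\sigma+o(1)}$, as required.
\end{proof}

The upper bound occupies the rest of the paper. From now on $n=1$. For $A\geq1$, call a finite set $F\subset\R$ an \emph{$A$-set} if
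\[
N(F\cap I,r)\leq A(|I|/r)^\beta\qquad\text{for all intervals $I$ and all $0<r\leq|I|$}.
\]
Subsets and affine images of $A$-sets are $A$-sets. If $\dqa E\leq\beta$, then every $1$-separated subset of $RE$ is an $A$-set with $A=C_\varepsilon R^\varepsilon$. It therefore suffices to prove the following.

\begin{proposition}\label{upper}
Let $2<p<4$ and $\kappa>\gamma(a)$. There is a constant $C$ such that
\begin{equation}\label{H}
\sum_{t\in F}\|U(t)f\|_p^p\leq CA^CR^\kappa\|f\|_p^p
\end{equation}
for all $R\geq1$, all $1$-separated $A$-sets $F\subset[R,2R]$, and all Schwartz functions $f$ with spectrum in $[-1,1]$.
\end{proposition}

\subsection{Estimates for lines}
The geometric input is the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, which builds on the Furstenberg set estimates of Orponen and Shmerkin \cite{OS} and of Ren and Wang \cite{RW}. We state it for the centres of the $\delta$-balls in a shading.

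\begin{theorem}[Wang--Wu]\label{WW}
Let $0<\varepsilon_2<\varepsilon_1<1$ and $\varepsilon>0$. Let $X$ be a $\gtrsim\delta$-separated subset of a disc of radius $O(1)$, and let $\mathcal L$ be a set of lines with $\gtrsim\delta$-separated directions. For each $\ell\in\mathcal L$ let $Y(\ell)\subset X$ consist of $\sim M$ points within $O(\delta)$ of $\ell$. Suppose that each disc of radius $\delta^{\varepsilon_1}$ contains $O(\delta^{\varepsilon_2}M)$ points of each $Y(\ell)$. Then
\[
\#X\geq c\,\delta^{\varepsilon+C_0\varepsilon_1}(M\delta)^{1/2}M\,\#\mathcal L .
\]
Here $C_0$ is absolute, and $c>0$ depends only on $\varepsilon,\varepsilon_1,\varepsilon_2$ and the implicit constants.
\end{theorem}

For a finite positive measure $\mu$ on $\R$, $s>0$ and $0<\alpha\leq2$, put
\[
D_s^\alpha(\mu)=s^{-\alpha}\sum_{j\in\Z}\mu\big([js,(j+1)s)\big)^{1+\alpha}.
\]
This is comparable to $\|\mu*\omega_s\|_{1+\alpha}^{1+\alpha}$, where $\omega_s(x)=s^{-1}(1+|x|/s)^{-10}$. It changes by a bounded factor if $\mu$ is translated, or if its mass is moved by distances $O(s)$. Moreover,
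\begin{equation}\label{D}
D^\alpha_{s'}(\mu)\lesssim D^\alpha_s(\mu)\lesssim(s'/s)^\alpha D^\alpha_{s'}(\mu),\qquad s\leq s'.
\end{equation}
We write $[x]$ for the unit mass at $x$.

\begin{lemma}\label{lines}
Let $0<\alpha\leq2$ and $\varepsilon>0$, and let $F\subset[1,2]$ be a $\delta$-separated $A$-set. Consider finitely many lines $x_P(t)=x_P(0)+v_Pt$ with $|v_P|\lesssim1$ and weights $y_P\geq0$. Put $\mu_t=\sum_Py_P[x_P(t)]$.
\begin{enumerate}
\item[(i)] We have
\[
\sum_{t\in F}D_\delta^\alpha(\mu_t)\lesssim A\delta^{-\gamma(\alpha)-\varepsilon}D_\delta^\alpha(\mu_0).
\]
\item[(ii)] Suppose that the $x_P(0)$ are distinct points of $\delta\Z$. Let $0<\theta<1$, and partition $[1,2]$ into intervals of length $\sim\delta^\theta$. Then there are sets $Z_P$, each a union of $O(\delta^{-\varepsilon})$ of these intervals, such that
\[
\sum_{t\in F}D_\delta^\alpha\Big(\sum_{P:\,t\notin Z_P}y_P[x_P(t)]\Big)\lesssim A\delta^{-\beta-(1-\beta)\alpha/2-2C_0\theta-\varepsilon}D_\delta^\alpha(\mu_0).
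\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\varepsilon$ and $\delta$ small, and it suffices to obtain losses $\delta^{-O(\varepsilon)}$.

We begin with some reductions. In (i), move each $x_P(0)$ to $\delta\Z$. At each initial point choose one of the lines at random, with probability proportional to its weight, and give it the total weight at that point. By Jensen's inequality we may thus assume that the $x_P(0)$ are distinct, as in (ii).

Since the speeds are bounded, we may treat separately the lines starting in each unit interval, which we take to be $[0,1]$. Weights below $\delta^{10}\max y_P$ contribute negligibly, and the others fall into $O(\log(1/\delta))$ dyadic classes. So we may assume that all weights equal $1$. Let $\mathcal L$ be the set of lines. Say that $z=(j\delta,t)$, with $t\in F$, is incident to the line $x_P$ if $x_P(t)\in[j\delta,(j+1)\delta)$, and let $\nu(z)$ be the number of lines incident to $z$. We must compare
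\[
\Psi=\sum_z\nu(z)^{1+\alpha}
\]
with $\#\mathcal L$. Apply the map $(x,t)\mapsto(x/t,1/t)$. It is bi-Lipschitz on the region in question, preserves the family of time slices, and turns $x_P$ into a line of slope $x_P(0)$. So we may assume that the directions are $\gtrsim\delta$-separated.

Choose a dyadic $K$ such that $X=\{z:K\leq\nu(z)<2K\}$ contributes $\gtrsim\Psi/\log(1/\delta)$ to $\Psi$. Let $Y(\ell)$ be the set of points of $X$ incident to $\ell$, and let $\mathcal I=\sum_\ell\#Y(\ell)$. Then
\begin{equation}\label{pig}
K\leq\mathcal I/\#X,\qquad\Psi\lesssim\log(1/\delta)\,K^\alpha\mathcal I .
\end{equation}

(i) We use the two-ends reduction of Wolff \cite{Wo}. For each $\ell$ choose a dyadic interval of times $I_\ell$, with $\delta\leq|I_\ell|\leq1$, that maximises $|I|^{-\varepsilon}\#(Y(\ell)\cap(\R\times I))$. Let $Y'(\ell)$ be the part of $Y(\ell)$ over $I_\ell$. Then $\#Y'(\ell)\gtrsim\delta^\varepsilon\#Y(\ell)$. By pigeonholing there are $\rho$, $M$ and $\mathcal L'\subset\mathcal L$ such that $|I_\ell|=\rho$ and $\#Y'(\ell)\sim M$ for $\ell\in\mathcal L'$, and
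\[
\mathcal I\lesssim\delta^{-2\varepsilon}M\#\mathcal L',\qquad M\lesssim A(\rho/\delta)^\beta .
\]
Group the lines of $\mathcal L'$ by $I_\ell$ and by their position, to within $\rho$, at its left endpoint. The sets $Y'(\ell)$ of one group lie in a disc of radius $O(\rho)$, and these discs have bounded overlap. In each group a proportion $\gtrsim\rho$ of the lines have $\gtrsim\delta/\rho$-separated directions. Dilate by $1/\rho$ and apply Theorem \ref{WW} to these lines at scale $\delta/\rho$. By the maximality of $I_\ell$ we may take $\varepsilon_1=\varepsilon$ and $\varepsilon_2=\varepsilon^2$. Summing over the groups gives
\[
\#X\gtrsim\delta^{O(\varepsilon)}(M\delta/\rho)^{1/2}M\rho\,\#\mathcal L' .
\]
By \eqref{pig}, $K\lesssim\delta^{-O(\varepsilon)}\rho^{-1}(M\delta/\rho)^{-1/2}$. Since $\alpha\leq2$,
\begin{align*}
\Psi&\lesssim\delta^{-O(\varepsilon)}\rho^{-\alpha}(\rho/\delta)^{\alpha/2}M^{1-\alpha/2}\#\mathcal L\\
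&\lesssim A\delta^{-O(\varepsilon)}\rho^{-\alpha}(\rho/\delta)^{\beta+(1-\beta)\alpha/2}\#\mathcal L
\leq A\delta^{-\gamma(\alpha)-O(\varepsilon)}\#\mathcal L .
\end{align*}

(ii) We may assume that $\varepsilon<\theta$. Start with all $Z_P$ empty, and enlarge them in rounds. In each round define $\nu,\Psi,K,X,Y$ and $\mathcal I$ as above, counting only the incidences of $x_P$ at times outside $Z_P$. Stop if $\Psi=0$. Call $\ell$ \emph{spread} if no interval of the partition carries more than $\delta^\varepsilon\#Y(\ell)$ points of $Y(\ell)$.

Suppose that the spread lines account for at least half of $\mathcal I$. Pigeonhole $\#Y(\ell)\sim M\lesssim A\delta^{-\beta}$ among them, and apply Theorem \ref{WW} with $\varepsilon_1=\theta$ and $\varepsilon_2=\varepsilon$. This gives
\[
K\lesssim\delta^{-C_0\theta-O(\varepsilon)}(M\delta)^{-1/2},\qquad\mathcal I\lesssim\delta^{-\varepsilon}M\#\mathcal L .
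\]
By \eqref{pig}, $\Psi$ satisfies the required bound, and we stop.

Otherwise, for each line that is not spread, add to $Z_P$ an interval carrying more than $\delta^\varepsilon\#Y(\ell)$ points of $Y(\ell)$. This removes $\gtrsim\delta^\varepsilon\mathcal I$ incidences at points of $X$. As $\nu^{1+\alpha}-(\nu-j)^{1+\alpha}\geq j\nu^\alpha$ for $0\leq j\leq\nu$, the quantity $\Psi$ decreases by
\[
\gtrsim\delta^\varepsilon K^\alpha\mathcal I\gtrsim\delta^\varepsilon\Psi/\log(1/\delta).
\]
Initially $\Psi\leq\delta^{-O(1)}$, and $\Psi\geq1$ unless $\Psi=0$. So the process stops after $O(\delta^{-\varepsilon}\log^2(1/\delta))$ rounds.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Write $\gamma=\gamma(a)$, $q=p/2=1+a$ and $D_s=D_s^a$. By the fixed-time estimate, \eqref{H} holds with $\kappa=2$. Assume that it holds for some $\kappa>\gamma$. By Galilean invariance it then holds for spectra in any fixed bounded interval. We write $X\lessapprox Y$ if $X\leq C_\varepsilon A^{C_\varepsilon}R^\varepsilon Y$ for every $\varepsilon>0$.

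Fix $0<\theta<1/4$, let $R$ be large, and put
\[
w=R^\theta,\qquad r=R/w,\qquad h=R^{1/2}.
\]
We shall prove that
\begin{equation}\label{goal}
\sum_{t\in F}\|U(t)f\|_p^p\lessapprox\big(r^\kappa w^\gamma+w^{C_1}R^\gamma\big)\|f\|_p^p,
\end{equation}
where $C_1$ depends only on $p$. It follows that the infimum $\kappa_0$ of the exponents $\kappa>\gamma$ for which \eqref{H} holds satisfies
\[
\kappa_0\leq\max\{\kappa_0-\theta(\kappa_0-\gamma),\ \gamma+C_1\theta\}
\]
for all small $\theta$. Hence $\kappa_0=\gamma$, which is the proposition.

\subsubsection*{Wave packets}
Choose $\phi$ with $\hat\phi\in C_c^\infty(-\frac12,\frac12)$ real and $\sum_{l\in\Z}\hat\phi(\xi-l/2)^2=1$. For $P=(j,l)\in\Z^2$ put
\[
\xi_P=\frac l{2h},\qquad\phi_P(x)=\phi\Big(\frac xh-j\Big)e(x\xi_P),\qquad x_P(t)=jh-2t\xi_P .
\]
Then $f=\sum c_P\phi_P$ with $c_P=h^{-1}\langle f,\phi_P\rangle$, and only $|\xi_P|\leq2$ occur. Parseval's identity on intervals of length $2h$ gives $\sum_l|c_{j,l}|^2\lesssim|f|^2*\omega_h(jh)$. Therefore
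\[
\|c\|^p:=h\sum_j\Big(\sum_l|c_{j,l}|^2\Big)^q\lesssim\|f\|_p^p .
\]
It suffices to prove \eqref{goal} for arbitrary finite sums $u(t)=\sum c_PU(t)\phi_P$ with $|\xi_P|\leq2$, and with $\|c\|$ in place of $\|f\|_p$.

For an interval $\tau$, let $u_\tau$ be the part of the sum with $\xi_P\in\tau$, and let
\[
\mu_t^\tau=h\sum_{\xi_P\in\tau}|c_P|^2[x_P(t)].
\]
For $|t|\lesssim R$, the function $U(t)\phi_P$ has spectrum within $1/h$ of $\xi_P$, and is $O((1+|x-x_P(t)|/h)^{-100})$. Orthogonality in $l$ on intervals of length $h$, followed by the Cauchy--Schwarz inequality in $j$, gives $|u_\tau(t)|^2*\omega_h\lesssim\mu_t^\tau*\omega_h$. Hence, for $s\gtrsim h$ and disjoint intervals $\tau$,
\begin{equation}\label{transport}
D_s(|u_\tau(t)|^2)\lesssim D_s(\mu_t^\tau),\qquad\sum_\tau D_s(\mu_0^\tau)\lesssim\sum_\tau D_h(\mu_0^\tau)\leq\|c\|^p .
\end{equation}
We also have the Hausdorff--Young inequality
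\begin{equation}\label{HY}
\|u(t)\|_p^p\lesssim D_h^{2a}\Big(h\sum_P|c_P|^{p'}[x_P(t)]\Big),\qquad|t|\lesssim R .
\end{equation}
To see this, relabel the packets by $j'=\lfloor x_P(t)/h\rfloor$ and $l$. The map $c\mapsto u(t)$ has norm $O(h^{1/2})$ from $\ell^2_{j'}\ell^2_l$ to $L^2$, and norm $O(1)$ from $\ell^\infty_{j'}\ell^1_l$ to $L^\infty$. Interpolation gives \eqref{HY}, since $p/p'=1+2a$.

\subsubsection*{Use of the hypothesis}
Partition $[R,2R]$ into $O(w)$ intervals $I$ of length between $r/4$ and $r/2$. In each $I$ that meets $F$ choose a point $t_I\in F$. We claim that
\begin{equation}\label{step}
\sum_{t\in F\cap I}\|u(t)\|_p^p\lessapprox r^\kappa\sum_{\lambda}\sum_{|\tau|=\lambda}D_{\lambda r}(|u_\tau(t_I)|^2),
\end{equation}
where $\lambda$ runs over the dyadic numbers with $r^{-1/2}\leq\lambda\lesssim1$, and $\tau$ over dyadic intervals.

There is an interval of times $s$, of length $r/2$, for which $I-s\subset[r,2r]$. Apply \eqref{H} at scale $r$ to $u(s)$ and average in $s$. This gives
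\[
\sum_{t\in F\cap I}\|u(t)\|_p^p\lessapprox r^{\kappa-1}\int_{|s-t_I|\leq2r}\|u(s)^2\|_q^q\,ds .
\]
Following Tao, Vargas and Vega \cite{TVV}, we use a Whitney decomposition
\[
u^2=\sum_\lambda\sum_{\tau\sim\tau'}u_\tau u_{\tau'} .
\]
Here $\tau$ and $\tau'$ have length $\lambda$ and are at distance $O(\lambda)$, and this distance is at least $\lambda$ unless $\lambda$ is the smallest scale. For fixed $\lambda$ the products have spectra in boundedly overlapping intervals of length $O(\lambda)$. Interpolation between $L^1$ and $L^2$ gives $\|\sum u_\tau u_{\tau'}\|_q^q\lesssim\sum\|u_\tau u_{\tau'}\|_q^q$. Thus \eqref{step} follows from
\begin{equation}\label{bil}
\frac1r\int_{|s-t_I|\leq2r}\|u_\tau(s)u_{\tau'}(s)\|_q^q\,ds\lesssim D_{\lambda r}(|u_\tau(t_I)|^2)+D_{\lambda r}(|u_{\tau'}(t_I)|^2).
\end{equation}

To prove \eqref{bil}, note that $1/h$ is much smaller than $\lambda$. A time translation, a Galilean transformation and a parabolic rescaling replace $t_I,\lambda,r$ by $0,1,\rho$, where $\rho=\lambda^2r\geq1$. We obtain two solutions $v,v'$ with bounded spectra, which are $\gtrsim1$ apart unless $\rho\sim1$.

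Cover $\R\times[-2\rho,2\rho]$ by squares $B$ of side $4\rho$ with centres $(x_B,0)$. Let $\psi_B\geq\chi_B$ be a Schwartz function adapted to $B$, with spectrum in a disc of radius $O(1/\rho)$. The space-time spectra of $\psi_Bv$ and $\psi_Bv'$ lie in $O(1/\rho)$-neighbourhoods $\Gamma,\Gamma'$ of two arcs of a parabola. We have $|\Gamma\cap(z-\Gamma')|\lesssim\rho^{-2}$ for all $z$, by transversality, or trivially if $\rho\sim1$. The H\"older and Cauchy--Schwarz inequalities and Plancherel's theorem give
\[
\Big(\rho^{-2}\int_B|vv'|^q\Big)^{1/q}\lesssim\rho^{-1}\|\psi_B^2vv'\|_2\lesssim\rho^{-2}\|\psi_Bv\|_2\|\psi_Bv'\|_2 .
\]
On a bounded set, the $j$th derivative of $e(s\xi^2)$ in $\xi$ is $O((\rho+|s|)^j)$. By Leibniz's rule and duality,
\[
|v(s)|^2*\omega_\rho(x_B)\lesssim(1+|s|/\rho)^{10}\,|v(0)|^2*\omega_\rho(x_B).
\]
So $\rho^{-2}\|\psi_Bv\|_2^2\lesssim|v(0)|^2*\omega_\rho(x_B)$, and the same holds for $v'$. Taking $q$th powers and summing over $B$ proves \eqref{bil}, and hence \eqref{step}.

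We draw two consequences from \eqref{step}. The first concerns a single interval. Between times $0$ and $t_I$, the atoms of $\mu^\tau_t$ move by a common translation, up to errors $O(\lambda R)$. As $\lambda R\geq h$, \eqref{D} and \eqref{transport} give
\[
D_{\lambda r}(|u_\tau(t_I)|^2)\lesssim w^aD_{\lambda R}(|u_\tau(t_I)|^2)\lesssim w^aD_{\lambda R}(\mu_0^\tau).
\]
Therefore
\begin{equation}\label{one}
\sum_{t\in F\cap I}\|u(t)\|_p^p\lessapprox r^\kappa w^a\|c\|^p .
\end{equation}

For the second we sum \eqref{step} over $I$. Suppose that $\lambda r\geq h$. Subtract a common velocity from the lines with $\xi_P\in\tau$, and divide $x$ by $\lambda R$ and $t$ by $R$. The points $t_I/R$ form $O(1)$ sets that are $1/w$-separated. So \eqref{transport} and Lemma \ref{lines}(i), with $\delta=1/w$, give
\[
\sum_ID_{\lambda r}(|u_\tau(t_I)|^2)\lessapprox w^\gamma D_{\lambda r}(\mu_0^\tau).
\]
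If instead $\lambda r<h$, then $u_\tau$ involves only $O(w)$ values of $l$, and so
\[
D_{\lambda r}(|u_\tau(t_I)|^2)\leq\|u_\tau(t_I)\|_p^p\lesssim w^{p-1}h\sum_{\xi_P\in\tau}|c_P|^p .
\]
Altogether,
\begin{equation}\label{all}
\sum_{t\in F}\|u(t)\|_p^p\lessapprox r^\kappa\Big(w^\gamma\|c\|^p+w^4h\sum_P|c_P|^p\Big).
\end{equation}
The estimates \eqref{HY}, \eqref{one} and \eqref{all} hold for every finite family of coefficients, so we may apply them to parts of $u$.

\subsubsection*{Small coefficients}
Let $W=w^{4/a}$. Call $P=(j,l)$ \emph{small} if
\[
|c_{j,l}|^2\leq W^{-1}\sum_{l'}|c_{j,l'}|^2,
\]
and \emph{large} otherwise. The small packets satisfy $h\sum|c_P|^p\leq W^{-a}\|c\|^p$. By \eqref{all}, their contribution is $\lessapprox r^\kappa w^\gamma\|c\|^p$.

\subsubsection*{Large coefficients}
The large packets can be divided into at most $W$ families, each with at most one packet for every $j$. In each $F\cap I$ choose a maximal $h$-separated subset, and let $F'$ be the union of these subsets. Then $F'$ is a union of two $h$-separated $A$-sets.

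Fix $\varepsilon>0$ and divide $x$ and $t$ by $R$. Apply Lemma \ref{lines}(ii) to each family and to each of these two sets, with
\[
\delta=1/h,\qquad\alpha=2a,\qquad y_P=h|c_P|^{p'} .
\]
We use the partition formed by the intervals $I$, whose rescaled length is $\sim\delta^{2\theta}$. Returning to the original variables, we obtain for each large $P$ a union $Z_P$ of $O(R^\varepsilon)$ intervals $I$, such that for each family
\begin{equation}\label{pruned}
\sum_{t\in F'}D_h^{2a}\Big(h\sum_{P:\,t\notin Z_P}|c_P|^{p'}[x_P(t)]\Big)\lesssim AR^\varepsilon w^{2C_0}h^{\beta+(1-\beta)a}\,h\sum_P|c_P|^p .
\end{equation}

For $t\in I$, write the sum of the large packets as $u^I(t)+\tilde u^I(t)$, where $u^I$ consists of those with $I\subset Z_P$. Let $c^I$ be the coefficients of $u^I$. Each packet belongs to $O(R^\varepsilon)$ of the $u^I$, so $\sum_I\|c^I\|^p\lesssim R^\varepsilon\|c\|^p$. By \eqref{one}, and since $a\leq\gamma$,
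\[
\sum_I\sum_{t\in F\cap I}\|u^I(t)\|_p^p\lessapprox R^\varepsilon r^\kappa w^\gamma\|c\|^p .
\]

It remains to estimate $\tilde u^I$. Split it into the families, and apply \eqref{HY} to each. Every $t\in F\cap I$ is within $h$ of some $t'\in F'\cap I$, and then $x_P(t)-x_P(t')=O(h)$. Each $t'$ serves for $O(Ah^\beta)$ values of $t$. So \eqref{pruned} gives
\[
\sum_I\sum_{t\in F\cap I}\|\tilde u^I(t)\|_p^p\lesssim A^2R^\varepsilon W^pw^{2C_0}h^{2\beta+(1-\beta)a}\|c\|^p .
\]
Finally, $h^{2\beta+(1-\beta)a}=R^{\beta+(1-\beta)a/2}\leq R^\gamma$. Since $\varepsilon$ was arbitrary, \eqref{goal} holds with $C_1=2C_0+4p/a$. This proves Proposition \ref{upper}, and with it Theorem \ref{schr}.\qed

\medskip
Both \eqref{bil} and Theorem \ref{WW} are specific to one space dimension. We do not know whether $\gamma(a)$ is also the sharp exponent when $n\geq2$.

\begin{thebibliography}{99}

\bibitem{AHRS} T. Anderson, K. Hughes, J. Roos and A. Seeger, \emph{$L^p\to L^q$ bounds for spherical maximal operators}, Math. Z. \textbf{297} (2021), 1057--1074.

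\bibitem{BBCRV} J. A. Barcel\'o, J. M. Bennett, A. Carbery, A. Ruiz and M. C. Vilela, \emph{Some special solutions of the Schr\"odinger equation}, Indiana Univ. Math. J. \textbf{56} (2007), 1581--1593.

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{A fractal local smoothing problem for the wave equation}, Bull. Lond. Math. Soc. (2025).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. \textbf{192} (2020), 551--581.

\bibitem{KM} R. Kaufman and P. Mattila, \emph{Hausdorff dimension and exceptional sets of linear transformations}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 387--392.

\bibitem{LLR} J. B. Lee, S. Lee and L. Roncal, \emph{Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time}, preprint, 2025.

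\bibitem{LRZZ} S. Lee, L. Roncal, F. Zhang and S. Zhao, \emph{Endpoint estimates for the fractal circular maximal function and related local smoothing}, preprint, 2025.

\bibitem{Mi} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 267--315.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Ro} K. M. Rogers, \emph{A local smoothing estimate for the Schr\"odinger equation}, Adv. Math. \textbf{219} (2008), 2105--2122.

\bibitem{RS} J. Roos and A. Seeger, \emph{Spherical maximal functions and fractal dimensions of dilation sets}, Amer. J. Math. \textbf{145} (2023), 1077--1110.

\bibitem{So} C. D. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. \textbf{104} (1991), 349--376.

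\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\end{thebibliography}
\end{document}
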